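\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\Cred}{\mathrm{C}^*_{\mathrm{r}}}
\newcommand{\RU}{\mathrm{C}^*_{\mathrm{u}}\mathrm{Univ}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
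\DeclareMathOperator{\Span}{span}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\inpro}{\langle}{\rangle}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Homotopy and the universal Roe algebra]{Homotopy invariance of embeddability into the universal Roe algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
H. Nishikawa showed that separable quasidiagonal $\Cstar$-algebras embed into the universal Roe algebra, equivalently into reduced $\Cstar$-algebras of \'etale groupoids.
We prove that, for separable $\Cstar$-algebras, the existence of such an embedding is a homotopy invariant. In particular, it passes to full free products.

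The same method embeds the full $\Cstar$-algebra of every countable a-T-menable group. More generally, for Fell bundles over these groups, embeddability passes from the reduced algebra to the full one.

We also embed every separable $\Cstar$-algebra that admits completely positive approximate embeddings into exact $\Cstar$-algebras. This covers the residually exact algebras, and the subalgebras of an ultrapower of $\cO_2$ that have the local lifting property. Whether all separable $\Cstar$-algebras embed remains open.
\end{abstract}
\maketitle

\section{Introduction}
Uniform Roe algebras and reduced $\Cstar$-algebras of \'etale groupoids are generated by matrices with boundedly many nonzero entries in each row and column.
It is natural to ask what this forces on their subalgebras.
There are restrictions on nonseparable subalgebras.
Ozawa \cite{Oza25} showed that the uniform Roe algebra of a uniformly locally finite metric space never contains $\prod_n\IM_n$.
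Also, $\IB(\ell_2)$ is not a reduced twisted \'etale groupoid algebra \cite{BGP26}, and it is not a subalgebra of the universal Roe algebra of Manuilov \cite{Man19}, although $\prod_n\IM_n$ is \cite{Nis26}.
For separable subalgebras no restriction is known, and Nishikawa \cite{Nis26} left open whether there is one.

We use the following terminology, where $X$ and $Y$ are countable sets.

\begin{defn}
\begin{itemize}
\item A bounded operator $\ell_2X\to\ell_2Y$ is \emph{$d$-width} if no row or column of its matrix has more than $d$ nonzero entries. It is \emph{$\ve$-$d$-width} if it is within $\ve$ of such an operator in norm.
\item $\cR(X,Y)$ is the norm closure of the operators of finite width, and $\cR(X)\coloneqq\cR(X,X)$. The \emph{universal Roe algebra} is $\RU\coloneqq\cR(\IN)$.
\item A $\Cstar$-algebra is \emph{embeddable} if it is separable and isomorphic to a subalgebra of $\RU$.
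\item An \emph{approximate embedding} of $A$ is a sequence of contractive completely positive maps $\vp_n$ on $A$ with $\norm{\vp_n(ab)-\vp_n(a)\vp_n(b)}\to0$ and $\norm{\vp_n(a)}\to\norm{a}$ for all $a,b\in A$.
\end{itemize}
\end{defn}

By \cite[Section 4]{Nis26}, the embeddable algebras are exactly the subalgebras of reduced $\Cstar$-algebras of second countable locally compact \'etale groupoids.
Two general embedding theorems are available.
Separable exact algebras are embeddable by Kirchberg's theorem \cite{KP00}, since $\cO_2\subset\RU$.
Separable quasidiagonal algebras are embeddable by \cite{Nis26}.

Our first theorem is the counterpart for embeddability of Voiculescu's homotopy invariance of quasidiagonality \cite{Voi91}.

\begin{thmA}\label{A}
Let $A$ be separable, and let $\sigma_0,\sigma_1\colon A\to B$ be homotopic $*$-homomorphisms. If $\sigma_0$ is injective and $\sigma_1(A)$ is embeddable, then $A$ is embeddable.

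Consequently, a separable $\Cstar$-algebra homotopically dominated by an embeddable one is embeddable. If $A_1,A_2$ are unital and embeddable, then so are the full free product $A_1*_{\IC}A_2$ and $A_1\otimes_{\max}\Cstar(\IF_\infty)$.
\end{thmA}

The proof applies to deformations that are much weaker than homotopies. This allows us to place full $\Cstar$-algebras inside reduced ones.

\begin{thmA}\label{B}
Let $\Gamma$ be a countable a-T-menable group. Then the full group $\Cstar$-algebra $\Cstar(\Gamma)$ is embeddable, and so is the full crossed product $C_0(Z)\rtimes\Gamma$ for every second countable locally compact $\Gamma$-space $Z$.

More generally, if $\cB$ is a Fell bundle over $\Gamma$ and $\Cred(\cB)$ is embeddable, then $\Cstar(\cB)$ is embeddable.
\end{thmA}

Here $\Gamma$ need not be exact or have any finite-dimensional approximations. For instance, the theorem applies to Thompson's groups $F$, $T$ and $V$.

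The third theorem contains both the exact and the quasidiagonal case.

\begin{thmA}\label{C}
Let $A$ be separable. Suppose that there are an approximate embedding $\theta_n\colon A\to\IB(\ell_2)$ and exact $\Cstar$-algebras $D_n\subset\IB(\ell_2)$ such that $\dist(\theta_n(a),D_n)\to0$ for every $a\in A$. Then $A$ is embeddable.

In particular, $A$ is embeddable if it embeds into a product of exact $\Cstar$-algebras, or if it has the local lifting property and embeds into an ultraproduct of exact $\Cstar$-algebras.
\end{thmA}

For unital algebras, all these embeddings can be chosen unital (Lemma~\ref{unital}).
We do not decide whether every separable $\Cstar$-algebra is embeddable.
Since $C_0(\IR,A)$ is always quasidiagonal \cite{Voi91} and $C_0(\IR,A)\rtimes\IZ\cong A\otimes C(\IR/\IZ)\otimes\IK$, that question amounts to asking whether embeddability also passes to crossed products by $\IZ$.

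\subsection*{Outline of the proofs}
Voiculescu's argument turns a homotopy into an approximate embedding made of finite-rank perturbations of one representation.
The ranks are unbounded, and so are the widths needed to approximate these perturbations.
The main new ingredient for Theorem~\ref{A} is an encoding which removes this dependence on the rank without spoiling the given representation.
An $\cO_2$-absorption argument then produces a genuine embedding.

For Theorem~\ref{B}, the homotopy is replaced by repeated tensoring with an almost invariant vector. We show that the finite-dimensional subspaces which occur eventually look like subspaces of a tempered representation.

For Theorem~\ref{C}, exactness lets us repeat Voiculescu's construction periodically. The resulting operators are block matrices over a tree of bounded degree.

\subsection*{Notations}
We put $[N]=\{1,\dots,N\}$ and regard $\IM_N=\IB(\ell_2[N])$ as a corner of $\IB(\ell_2\IN)$. Unmarked tensor products are minimal.
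The spaces $\cR(X,Y)$ contain the compact operators and are stable under adjoints, products and tensor products. Thus embeddability passes to tensor products and to unitizations. The isometries $\delta_x\mapsto\delta_{2x}$ and $\delta_x\mapsto\delta_{2x-1}$ generate a unital copy of $\cO_2$ in $\cR(\IN)$.

A bounded family of operators is \emph{uniform} if for each $\ve>0$ there is one $d$ such that all its members are $\ve$-$d$-width.
The uniform sequences in $\prod_n\cR(Y_n)$ form a $\Cstar$-subalgebra of $\cR(\bigsqcup_nY_n)$ which contains the null sequences.

\section{Proof of Theorem A}
We first reduce the theorem to a statement about chains of representations, which will be used again for Theorem~\ref{B}. We then construct the encoding, show how to correct approximate embeddings, and combine the two.

\subsection{Reduction to chains}

\begin{defn}
Let $F$ be a finite self-adjoint set of contractions in a unital $\Cstar$-algebra, and let $\delta>0$. An \emph{$(F,\delta)$-chain} consists of unital representations $\pi_j$ on separable Hilbert spaces $\cH_j$, positive contractions $e_j$ on $\cH_j$, and contractions $w_j\colon\cH_j\to\cH_{j+1}$. The spaces are indexed either by all $j\geq0$, or by $0\leq j\leq m$ with $m\geq1$ and $e_m=1$. Writing $\cK_j\coloneqq\overline{e_j\cH_j}$ and $g_j\coloneqq(e_j-e_j^2)^{1/2}$, we require the following for $a\in F$:
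\begin{itemize}
\item $w_j$ maps $\cK_j$ isometrically into the space of vectors fixed by $e_{j+1}$;
\item $\norm{\pi_{j+1}(a)w_j\xi-w_j\pi_j(a)\xi}\leq\delta\norm{\xi}$ for $\xi\in\cK_j$;
\item $\norm{[e_j,\pi_j(a)]}\leq\delta$ and $\norm{[g_j,\pi_j(a)]}\leq\delta$.
\end{itemize}
The chain is \emph{finite} if it has a last index $m$ and $e_0,\dots,e_{m-1}$ have finite rank.
\end{defn}

\begin{prop}\label{chain}
Let $A$ be generated by its unit and a countable self-adjoint set $\cG$ of contractions. Let $\pi$ be a faithful unital representation of $A$ on a separable space $\cH$, and let $\sigma$ be a $*$-homomorphism of $A$ onto an embeddable algebra.
Suppose that for every finite self-adjoint $F\subset\cG$, every $\delta>0$ and every finite-dimensional $E\subset\cH$, there is a finite $(F,\delta)$-chain such that $\pi_0=\pi$, $e_0$ is the identity on $E$, and $\pi_m$ factors through $\sigma$.
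Then $A$ is embeddable.
\end{prop}

The operators $e_j$ will always come from the following standard construction.
Let $E_0\subset E_1\subset\cdots$ be finite-dimensional subspaces with projections $p_r$, and let $b$ be a contraction such that $b$ and $b^*$ map each $E_r$ into $E_{r+1}$. The \emph{cut-off of length $h$} of this filtration is
\[e\coloneqq\frac1h(p_0+\dots+p_{h-1}).\]
It is the identity on $E_0$ and has range $E_{h-1}$. The operator $b$ is tridiagonal with respect to the eigenspaces of $e$ for the eigenvalues $1,1-\frac1h,\dots,0$. Hence
\begin{equation}\label{cut}
\norm{[e,b]}\leq2h^{-1},\qquad\norm{[(e-e^2)^{1/2},b]}\leq2h^{-1/2}.
\end{equation}
Both bounds are at most $\delta$ when $h\geq4\delta^{-2}$.
The filtration \emph{generated} from $E_0$ by a finite self-adjoint set of operators $b$ is given by $E_{r+1}=E_r+\sum_bbE_r$.

\begin{proof}[Proof of Prop \ref{chain}$\Rightarrow$Thm \ref{A}]
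Let $(\sigma_t)$ be the homotopy. We may assume that $B$ is separable and, after unitizing, that all $\sigma_t$ are unital and $1\in B\subset\IB(\cH)$ with $\cH$ separable.
Given $F,\delta,E$, choose $0=t_0<\dots<t_m=1$ such that $\pi_j\coloneqq\sigma_{t_j}$ satisfies $\norm{\pi_{j+1}(a)-\pi_j(a)}\leq\delta$ on $F$. Put $w_j=1$ and $e_m=1$. For $j<m$, let $e_j$ be a cut-off of length $h\geq4\delta^{-2}$ of the filtration generated by $\pi_j(F)$ from $\cK_{j-1}$, where $\cK_{-1}\coloneqq E$. This is a finite $(F,\delta)$-chain, so Proposition~\ref{chain} gives the first assertion.

If $\alpha\colon A\to B$ and $\beta\colon B\to A$ are such that $\beta\alpha$ is homotopic to $\id_A$, apply this to $\id_A\oplus\alpha$ and $\beta\alpha\oplus\alpha$. The image of the latter is isomorphic to $\alpha(A)\subset B$.

For free products we use Cuntz's rotation trick \cite{Cun82}. Let $\iota$ and $\kappa$ denote the inclusions of $A_1,A_2$ into the first and the second factor of $C\coloneqq(A_1*_\IC A_2)\otimes(A_1\otimes A_2)$, respectively. Let $R_t\in\IM_2$ be the rotation by $\pi t/2$. Define $\sigma_t\colon A_1*_\IC A_2\to\IM_2(C)$ by
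\[\sigma_t(a_1)=\diag(\iota a_1,\kappa a_1),\qquad\sigma_t(a_2)=R_t\diag(\iota a_2,\kappa a_2)R_t^*.\]
Then $\sigma_0$ is injective, and the image of $\sigma_1$ is isomorphic to $A_1\otimes A_2$.

Finally, let $u_i$ be the generators of $\IF_\infty$. Map $A_1\otimes_{\max}\Cstar(\IF_\infty)$ into the $2\times2$ matrices over itself by $a\mapsto\diag(a,a)$ and $u_i\mapsto\diag(u_i,1)R_t\diag(1,u_i^*)R_t^*$. This map is injective for $t=0$, and its image is isomorphic to $A_1$ for $t=1$.
\end{proof}

\subsection{An encoding that absorbs finite matrices}
Nishikawa encodes a vector as a linear function on Gaussian space. We encode it by the sum of $m$ randomly signed samples of its coordinates. For $m=1$ this changes essentially nothing, and for large $m$ it approaches the Gaussian encoding. The point is that $m$ can be halved from one region of $\IN$ to the next at bounded cost.

For an operator between $L^2$-spaces put
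\[\norm{T}_S\coloneqq\max(\norm{T}_{L^1\to L^1},\norm{T}_{L^\infty\to L^\infty}).\]
Call $T$ \emph{$\ve$-$c$-bounded} if $\norm{T-T'}\leq\ve$ for some $T'$ with $\norm{T'}_S\leq c$.
A \emph{Markov operator} between probability spaces is a positivity-preserving operator which preserves the constant $1$ and integrals; it has $\norm{\cdot}_S=1$.
We need the following consequence of Nishikawa's theorem on doubly substochastic matrices.

\begin{thm}[{\cite[Section 3.1]{Nis26}}]\label{Nis}
For all $c,\ve>0$ there is $d$ such that, for any countable $X$, every $T\in\IB(\ell_2X)$ with $\norm{T}_S\leq c$ is $\ve$-$d$-width.
\end{thm}

For a finite set $Z$, the space $L^2(Z)$ refers to the uniform probability measure. Define the isometry
\[J_m\colon L^2(Z)\to L^2\bigl((Z\times\{\pm1\})^m\bigr),\qquad(J_mf)\bigl((z_i,s_i)_i\bigr)\coloneqq\frac1{\sqrt m}\sum_{i=1}^ms_if(z_i).\]

\begin{lem}\label{sample}
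\begin{enumerate}
\item Let $T\colon L^2(Z)\to L^2(Z')$ satisfy $\norm{T}_S\leq1$, and let $K^{-1}\leq m/m'\leq K$. Then $J_{m'}TJ_m^*$ is $\ve$-$(4K/\ve)$-bounded for all $\ve\in(0,1]$.
\item Fix $Z$ and $\eta>0$. If $m$ is large enough, then $J_maJ_m^*$ is $(\ve+\eta)$-$(4/\ve)$-bounded for every contraction $a$ on $L^2(Z)$ and all $\ve\in(0,1]$.
\end{enumerate}
\end{lem}

Both parts isolate the first-order term of a Markov operator, as in Drury's use of Riesz products \cite{Dru70}. Part (2) is a variant of the Ornstein--Uhlenbeck argument of \cite{Nis26}.

\begin{proof}
(1) Suppose first that $T$ is real, say $(Tf)(z')=\IE_zk(z',z)f(z)$. The functions $\alpha(z')=1-\IE_z\abs{k(z',z)}$ and $\beta(z)=1-\IE_{z'}\abs{k(z',z)}$ are nonnegative and have the same mean $\mu$. The kernel
\[\abs{k(z',z)}+\mu^{-1}\alpha(z')\beta(z)+s's\,k(z',z),\]
with the middle term omitted if $\mu=0$, defines a Markov operator $M$ from $Z\times\{\pm1\}$ to $Z'\times\{\pm1\}$. It sends $sf(z)$ to $s'(Tf)(z')$.
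For $0<t\leq1$, the Markov operator $M_t\coloneqq tM+(1-t)\IE$ acts as $tM$ on functions of mean zero.
Split each tensor factor of $L^2((Z\times\{\pm1\})^m)$ into constants and mean-zero functions, and grade by the number of mean-zero factors. Then $M_t^{\otimes m}$ preserves degrees and has norm at most $t^l$ in degree $l$.

Let $\Pi$ be the projection onto the functions that are symmetric in the $m$ coordinates and odd under the simultaneous change of all signs. It preserves degrees and satisfies $\norm{\Pi}_S\leq1$. It vanishes in degree $0$ and equals $J_mJ_m^*$ in degree $1$. Therefore
\[\norm{t^{-1}M_t^{\otimes m}\Pi-J_mTJ_m^*}\leq t.\]
Taking real and imaginary parts, we see that $J_mTJ_m^*$ is $2t$-$(2/t)$-bounded for complex $T$.

If $m'\leq m$, the conditional expectation $C$ onto the first $m'$ coordinates satisfies $J_{m'}=\sqrt{m/m'}\,CJ_m$. Hence $J_{m'}TJ_m^*$ is $(2t\sqrt K)$-$(2\sqrt K/t)$-bounded, and we take $t=\ve/(2\sqrt K)$. The case $m'\geq m$ follows by taking adjoints.

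(2) Let $H$ be the real part of $L^2(Z)$, let $\gamma$ be its standard Gaussian measure, and let $J_\infty\colon L^2(Z)\to L^2(H,\gamma)$ send $f$ to the linear function $\inpro{f,\cdot}$.
We have $(J_mf)(\omega)=\inpro{f,Y_m(\omega)}$, where $Y_m$ is a normalized sum of $m$ i.i.d.\ centered vectors in $H$ with identity covariance. By the central limit theorem and the equality of second moments, $Y_m$ converges to $\gamma$ in the quadratic Wasserstein distance. Thus, for large $m$, we can couple $\omega$ with $G\sim\gamma$ so that $\IE\norm{Y_m(\omega)-G}^2\leq\eta^2/4$. The Markov operator $Cu\coloneqq\IE[u(G)\mid\omega]$ then satisfies $\norm{CJ_\infty-J_m}\leq\eta/2$.

It remains to see that $J_\infty aJ_\infty^*$ is $\ve$-$(4/\ve)$-bounded. For a real contraction $a$, the Mehler operator
\[u\longmapsto\int u\bigl(ta^*(\cdot)+(1-t^2a^*a)^{1/2}y\bigr)\,d\gamma(y)\]
is Markov and acts as $(ta)^{\otimes l}$ on the $l$-th Wiener chaos \cite[Chapter 4]{Jan97}. Compose it with the projection onto odd functions and divide by $t$. This shows that $J_\infty aJ_\infty^*$ is $t$-$(1/t)$-bounded. For complex $a$, take $t=\ve/2$ and use real and imaginary parts.
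\end{proof}

Let $\cD\subset\cR(\IN)$ be the closure of the finite-width operators $T$ for which $\abs{\log_2x-\log_2y}$ is bounded on $\{(x,y):T_{x,y}\neq0\}$.

\begin{lem}\label{enum}
If $B\subset\cR(X)$ is separable, then $X$ can be identified with a subset of $\IN$ in such a way that $B\subset\cD$.
\end{lem}

\begin{proof}
Choose graphs $\Sigma_1,\Sigma_2,\dots$ on $X$, with degrees bounded by $d_1,d_2,\dots$, which together cover $X\times X$ and are such that each element of $B$ is a limit of operators supported on finitely many of them. Give the edges of $\Sigma_i$ an integer length $l_i\geq1$, where $\sum_id_i2^{-l_i}\leq\frac12$. Let $l(x)$ be the distance of $x$ from a base point. Summing over all paths from the base point gives $\sum_x2^{-l(x)}\leq2$. So $\{x:l(x)=r\}$ can be mapped injectively into $\IN\cap(2^{r+1},2^{r+2}]$. After this identification, $\abs{\log_2x-\log_2y}\leq l_i+1$ on $\Sigma_i$.
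\end{proof}

\begin{prop}\label{encode}
There are countable sets $Y_n$ and isometries $V_n\in\cR(\IN,Y_n)$ such that:
\begin{enumerate}
\item $(V_nTV_n^*)_n$ is uniform for every $T\in\cD$;
\item the family $\{V_naV_n^*:n\in\IN,\ a\in\IM_{2^n},\ \norm{a}\leq1\}$ is uniform.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $n$. Partition $\IN$ into $Z_0=[2^n]$ and $Z_r=\IN\cap(2^{n+r-1},2^{n+r}]$ for $r\geq1$. Choose $R$ so that Lemma~\ref{sample}(2) holds for $Z_0$, $\eta=1/n$ and $m=2^R$. Set
\[m_r\coloneqq2^{\max(R-r,0)},\qquad\Omega_r\coloneqq(Z_r\times\{\pm1\})^{m_r}.\]
Since $\abs{\Omega_r}=2\abs{Z_r}$ for $r\geq R$, there is $N$ such that $\abs{\Omega_r}$ divides $N\abs{Z_r}$ for every $r$. Let $\Omega_r'$ be the product of $\Omega_r$ with a finite set, chosen so that $\abs{\Omega'_r}=N\abs{Z_r}$. Define the isometry
\[U_r\colon\ell_2Z_r\cong L^2(Z_r)\xrightarrow{\ J_{m_r}\ }L^2(\Omega_r)\subset L^2(\Omega_r')\cong\ell_2\Omega_r',\]
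where the two identifications are scalar multiplications and the inclusion is Markov. Put $Y_n\coloneqq\bigsqcup_r\Omega_r'$ and $V_n\coloneqq\bigoplus_rU_r$. As $U_r$ is $N$-width for $r\geq R$, the operator $V_n$ has finite width.

For (1), we may assume that $T$ is a $d$-width contraction whose blocks $T_{r,r'}\colon\ell_2Z_{r'}\to\ell_2Z_r$ vanish for $\abs{r-r'}>b$, with $b$ independent of $n$. Each block has $\norm{T_{r,r'}}_S\leq d$. When $\abs{r-r'}\leq b$, the ratios $m_r/m_{r'}$ and $\abs{Z_r}/\abs{Z_{r'}}=\abs{\Omega'_r}/\abs{\Omega'_{r'}}$ lie in $[2^{-b},2^b]$. In particular, passing between counting measures and probability measures changes $\norm{\cdot}_S$ by a factor of at most $2^{b/2}$. By Lemma~\ref{sample}(1), $U_rT_{r,r'}U_{r'}^*$ is $\ve$-$c$-bounded with $c$ depending only on $b,d,\ve$. Summing over the $2b+1$ block diagonals, $V_nTV_n^*$ is $(2b+1)\ve$-$(2b+1)c$-bounded. Theorem~\ref{Nis} gives (1).

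In (2), we have $V_naV_n^*=U_0aU_0^*$. For $n\geq1/\ve$ this operator is $2\ve$-$(4/\ve)$-bounded, so Theorem~\ref{Nis} applies. For each of the finitely many remaining $n$, it is $\abs{\Omega_0'}$-width.
\end{proof}

\subsection{From approximate embeddings to embeddings}
We use Cuntz's theorem that two full, properly infinite projections with the same $K_0$-class are Murray--von Neumann equivalent \cite{Cun81}. A projection $p$ with $p\sim p\oplus p$ is properly infinite and has class zero.

\begin{lem}\label{unital}
A nonzero unital embeddable algebra embeds unitally into $\RU$.
\end{lem}

\begin{proof}
Let $p\in\cR(\IN)$ be its unit and $\xi$ a unit vector in the range of $p$. The isometry $\zeta\mapsto\xi\otimes\zeta$ belongs to $\cR(\IN,\IN^2)$, so $p\otimes1$ is full in $\cR(\IN^2)$. By Cuntz's theorem, $p\otimes1\otimes1$ is equivalent to the unit of $\cR(\IN^2)\otimes\cO_2\subset\cR(\IN^3)$.
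\end{proof}

Let $\sigma\colon A\to\cR(X)$ be a $*$-homomorphism, possibly zero. We call $\vp\colon A\to\cR(Y)$ \emph{$\sigma$-elementary} if
\[\vp(a)=x^*(\psi(a)\otimes1)x+y^*\sigma(a)y\]
for some completely positive $\psi\colon A\to\IM_k$, some $x\in\cR(Y,[k]\times\IN)$ and some $y\in\cR(Y,X)$.
The next proof follows the pattern of the $\cO_2$-embedding theorem \cite{KP00}, in the form given by Gabe \cite{Gab20}.

\begin{prop}\label{correct}
Let $A$ be unital and separable. Let $\vp_n\colon A\to\cR(Y_n)$ be an approximate embedding by $\sigma$-elementary maps such that each $\vp_n(1)$ is a projection and $(\vp_n(a))_n$ is uniform for every $a\in A$. Then $A$ is embeddable.
\end{prop}

\begin{proof}
Put $Z\coloneqq(X\sqcup\bigsqcup_jY_j)\times\IN$. By uniformity, the maps
\[\Phi_n\coloneqq\Bigl(\sigma\oplus\bigoplus_{j<n}0\oplus\bigoplus_{j\geq n}\vp_j\Bigr)\otimes1_{\ell_2}\]
take values in $\cR(Z)$. They form an approximate embedding, and each $\Phi_n(1)$ is a projection.

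First, we show that for all $n,l$ the map $\Phi_l$ is a point-norm limit of maps $x^*\Phi_n(\cdot)x$ with $x\in\cR(Z)$.
Fix $n$, and let $\cC$ be the class of point-norm limits of maps $x^*\Phi_n(\cdot)x$, where $x\in\cR(Y,Z)$ and $Y$ is any countable set. It contains $\sigma$ and is stable under compression by operators in $\cR$. Since a bijection of bases conjugates $\Phi_n\otimes1_{\ell_2}$ to $\Phi_n$, it is also stable under finite sums and under $\vp\mapsto\vp\otimes1_{\ell_2}$.

Completely positive maps $A\to\IM_k$ correspond to positive functionals on $\IM_k(A)$, and point-norm convergence corresponds to weak$^*$ convergence. The maps $x^*\Phi_n(\cdot)x$ with $x\colon\IC^k\to\ell_2Z$ correspond to the vector functionals of $\id_k\otimes\Phi_n$. If all these functionals are nonnegative on a self-adjoint $b\in\IM_k(A)$, then $(\id_k\otimes\vp_j)(b)\geq0$ for $j\geq n$. This forces $b\geq0$, because $(\vp_j)$ induces an injective $*$-homomorphism modulo null sequences. By the Hahn--Banach theorem, $\cC$ contains every completely positive map $A\to\IM_k$. Hence it contains all $\sigma$-elementary maps. Now $\Phi_l$ is a compression of $\Phi_n$ if $l\geq n$, and is the sum of $\Phi_n$ and finitely many $\vp_j\otimes1$ otherwise. So $\Phi_l\in\cC$.

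Second, regard the $\Phi_n$ as maps into $R\coloneqq\cR(Z)\otimes\cO_2$. Let $n_i,l_i\to\infty$, and consider the $*$-homomorphisms
\[\alpha\coloneqq(\Phi_{n_i})_i,\ \beta\coloneqq(\Phi_{l_i})_i\colon A\to R_\infty\coloneqq\ell_\infty(R)/c_0(R).\]
By the first step and separability, there is $x=\alpha(1)x\in R_\infty$ with $x^*\alpha(\cdot)x=\beta$; boundedness of a representing sequence follows by evaluating at $1$. Expanding $\abs{\alpha(a)x-x\beta(a)}^2$ shows that $\alpha(a)x=x\beta(a)$.
Let $D$ be the commutant of $(\alpha\oplus\beta)(A)$ in $\IM_2(R_\infty)$. Then $q\coloneqq0\oplus\beta(1)$ is subequivalent in $D$ to $p\coloneqq\alpha(1)\oplus0$, and by symmetry $p$ is subequivalent to $q$. So both are full in $(p+q)D(p+q)$. Since $\cO_2$ commutes with $\alpha$ and $\beta$, we have $p\sim p\oplus p$ and $q\sim q\oplus q$ there. Cuntz's theorem gives $p\sim q$ in $D$.
Lifting the equivalence and taking polar decompositions, we get for large $i$ partial isometries $v_i\in R$ from $\Phi_{l_i}(1)$ onto $\Phi_{n_i}(1)$ with $\norm{v_i\Phi_{l_i}(a)v_i^*-\Phi_{n_i}(a)}\to0$ for all $a$.

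Third, let $F_1\subset F_2\subset\cdots$ be finite sets with dense union in $A$. As the two sequences in the second step were arbitrary, for each $i$ any two $\Phi_n,\Phi_l$ with sufficiently large indices are conjugate in this way up to $2^{-i}$ on $F_i$. Choose $n_1<n_2<\cdots$ and partial isometries $v_i$ from $\Phi_{n_{i+1}}(1)$ onto $\Phi_{n_i}(1)$ accordingly. Then
\[a\longmapsto\lim_i\,v_1\cdots v_i\,\Phi_{n_{i+1}}(a)\,v_i^*\cdots v_1^*\]
is an isometric $*$-homomorphism from $A$ into $R\subset\cR(Z\times\IN)$.
\end{proof}

\subsection{Proof of Prop \ref{chain}}
Chains are glued by Voiculescu's method \cite{Voi91}. Given an $(F,\delta)$-chain, use the $w_j$ to identify $\cK_0\subset\cK_1\subset\cdots$, and let $\cK$ be the completion of the union. Extend each $e_j$ by zero to $\cK$. Then $e_ie_j=e_j$ for $i>j$. The operators $f_j\coloneqq(e_j-e_{j-1})^{1/2}$, with $e_{-1}=0$, satisfy $f_j\cK\subset\cK_j\subset\cH_j$ and $\sum_jf_j^2=1$. So
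\[W\colon\cK\to\bigoplus_j\cH_j,\qquad W\xi\coloneqq(f_j\xi)_j\]
is an isometry.

\begin{lem}\label{glue}
The projection $P\coloneqq WW^*$ is tridiagonal, with
\[P_{j,j}=e_j-w_{j-1}e_{j-1}w_{j-1}^*,\qquad P_{j+1,j}=w_jg_j.\]
It fixes each vector of $\cH_0$ that is fixed by $e_0$, and $\norm{[P,\bigoplus_j\pi_j(a)]}\leq8\delta$ for $a\in F$.
\end{lem}

\begin{proof}
The entries of $P$ are $f_if_j$. The $e_j$ commute on $\cK$, and direct multiplication gives $f_i^2f_j^2=0$ for $i\geq j+2$ and $f_{j+1}^2f_j^2=e_j-e_j^2$. This proves the formulas and the statement on fixed vectors.
By the definition of a chain, applied to $a$ and $a^*$, the operators $e_j$, $w_{j-1}e_{j-1}w_{j-1}^*$, $w_jg_j$ and $g_jw_j^*$ intertwine the relevant images of $a$ up to $\delta$, $3\delta$, $2\delta$ and $2\delta$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
By Lemma~\ref{unital}, we may regard $\sigma$ as a unital representation $A\to\cR(X)$ of infinite multiplicity. By Lemma~\ref{enum}, we may assume that $X\subset\IN$ and $\sigma(A)\subset\cD$.

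Take a chain as in the hypothesis. By Voiculescu's theorem \cite[Section 1.7]{BO08}, there is an isometry $v\colon\cH_m\to\ell_2X$ with $\norm{\sigma(a)v-v\pi_m(a)}\leq\delta$ on $F$. Replacing $w_{m-1}$ by $vw_{m-1}$, we obtain a finite $(F,2\delta)$-chain with $\pi_m=\sigma$. For this chain $\cK=\ell_2X$, and we put
\[\vp(a)\coloneqq W^*\Bigl(\bigoplus_j\pi_j(a)\Bigr)W=\sum_{j<m}f_j\pi_j(a)f_j+f_m\sigma(a)f_m.\]
The first sum takes values in the matrix algebra $\IB(\cK_{m-1})$, and $1-f_m$ has finite rank. Hence $\vp$ is unital and $\sigma$-elementary, and $\vp(a)-\sigma(a)$ has finite rank for all $a$.

Let $F$ increase to $\cG$, let $\delta\to0$, and let $E$ increase to a dense subspace. By Lemma~\ref{glue}, the commutators with $P$ tend to zero on $\cG$, hence on $A$. Moreover, $\norm{\vp(a)}$ is at least the norm of the compression of $\pi(a)$ to $E$. We thus obtain an approximate embedding $\vp_n\colon A\to\cR(X)\subset\cR(\IN)$.

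Fix a dense sequence $(a_i)$ in $A$. Choose $\nu(n)$ so that, for $i\leq n$, the operator $\vp_n(a_i)-\sigma(a_i)$ is within $1/n$ of its compression to $\ell_2[2^{\nu(n)}]$. Then $(\vp_n(a_i))_n$ is the sum of a constant sequence in $\cD$, a bounded sequence in $\prod_n\IM_{2^{\nu(n)}}$, and a null sequence of compact operators. By Proposition~\ref{encode}, the sequence $(V_{\nu(n)}\vp_n(a)V_{\nu(n)}^*)_n$ is uniform for $a=a_i$, hence for all $a\in A$. The maps $V_{\nu(n)}\vp_n(\cdot)V_{\nu(n)}^*$ are still $\sigma$-elementary, so Proposition~\ref{correct} applies.
\end{proof}

\section{Proof of Theorem B}
We will build a chain by tensoring a faithful representation repeatedly with a $c_0$-representation $\rho$ of $\Gamma$. We do not assume that some $\rho^{\otimes j}$ is weakly contained in the regular representation $\lambda$. What we use is that, after $j$ steps, the chain involves only exponentially many vectors of $\rho^{\otimes j}$.

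\subsection{Small subspaces of tensor powers}
Fix a finite symmetric set $S\subset\Gamma$ containing $1$, a number $\delta>0$, and an integer $h\geq4\delta^{-2}$.
By a-T-menability, there is a positive definite function $\phi\colon\Gamma\to[0,1]$, vanishing at infinity, with $\phi(1)=1$ and $2-2\phi(s)<\delta^2$ for $s\in S$. These properties persist if we replace $\phi$ by $(1-\kappa)\phi+\kappa\mathbf{1}_{\{1\}}$ for a small $\kappa>0$, and we do so.
Let $(\rho,\cL,v)$ be its GNS triple. Then $\norm{\rho(s)v-v}\leq\delta$ for $s\in S$.

For $\gamma=(\gamma_1,\dots,\gamma_j)\in\Gamma^j$ and $\Lambda\subset\Gamma^j$, write
\[v_\gamma\coloneqq\rho(\gamma_1)v\otimes\dots\otimes\rho(\gamma_j)v,\qquad\cL(\Lambda)\coloneqq\Span\{v_\gamma:\gamma\in\Lambda\}.\]
Every Gram matrix of the vectors $\rho(g)v$ dominates $\kappa$ times the identity. Taking tensor powers, we get
\begin{equation}\label{gram}
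\norm[\Big]{\sum_\gamma\xi_\gamma\otimes v_\gamma}^2\geq\kappa^j\sum_\gamma\norm{\xi_\gamma}^2
\end{equation}
for finite families of Hilbert space vectors $\xi_\gamma$.
Let $\Gamma$ act diagonally on $\Gamma^j$ from the left. Put $\Lambda_0\coloneqq\Gamma^0$, a single point, and $\Lambda_j\coloneqq S^h\cdot(\Lambda_{j-1}\times\{1\})$, where $S^h$ is the set of products of $h$ elements of $S$. Then $\abs{\Lambda_j}\leq\abs{S}^{hj}$.

\begin{lem}\label{tempered}
For all large $j$, there are a unital representation $\lambda'$ of $\Cred(\Gamma)$ on a separable space $\cL'$ and a contraction $w\colon\cL^{\otimes j}\to\cL'$, isometric on $\cL(\Lambda_j)$, such that
\[\norm{\lambda'(s)wx-w\rho^{\otimes j}(s)x}\leq\delta\norm{x}\qquad(s\in S,\ x\in\cL(\Lambda_j)).\]
\end{lem}

\begin{proof}
Let $\Lambda\coloneqq S\cdot\Lambda_j$. On the operator system $\Span\lambda(S)$, define the unital self-adjoint map $\Theta_j$ which sends $\lambda(s)$ to the compression of $\rho^{\otimes j}(s)$ to $\cL(\Lambda)$. We claim that $\norm{\Theta_j}_\cb\to1$. As in \cite{CHH88}, the proof goes by taking high powers.

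Let $T\in\IM_r\otimes\IC[\Gamma]$ be supported on $S$, with $\norm{(\id\otimes\lambda)(T)}\leq1$. By the $2\times2$ trick it suffices to treat self-adjoint $T$. Put $T_j\coloneqq(\id\otimes\rho^{\otimes j})(T)$. Fix $K\in\IN$ and let $k\coloneqq Kj$. The coefficients of $T^{2k}$ have norm at most $1$ and are supported on $S^{2k}$. So for a unit vector $\xi\in\IC^r$ and any $\gamma\in\Gamma^j$,
\[\norm{T_j^k(\xi\otimes v_\gamma)}^2\leq\sum_{g\in S^{2k}}\prod_{i=1}^j\phi(\gamma_i^{-1}g\gamma_i).\]
The set $\Delta\coloneqq\{g:\phi(g)>\abs{S}^{-4K}\}$ is finite and does not depend on $j$. Counting pairs $(g,i)$ shows that at most $2\abs{\Delta}$ elements $g$ satisfy $\gamma_i^{-1}g\gamma_i\in\Delta$ for at least $j/2$ indices $i$. Every other $g$ contributes at most $\abs{S}^{-2k}$. The sum is therefore at most $2\abs{\Delta}+1$.

Let $x=\sum_{\gamma\in\Lambda}\xi_\gamma\otimes v_\gamma$ be a unit vector. By \eqref{gram}, $\sum_\gamma\norm{\xi_\gamma}\leq(\abs{\Lambda}\kappa^{-j})^{1/2}$. Jensen's inequality now gives
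\[\norm{T_jx}\leq\norm{T_j^kx}^{1/k}\leq\bigl((2\abs{\Delta}+1)\abs{S}^{hj+1}\kappa^{-j}\bigr)^{1/(2Kj)}.\]
This bound does not depend on $r$ or $T$. Hence $\limsup_j\norm{\Theta_j}_\cb\leq(\abs{S}^h/\kappa)^{1/(2K)}$, and the claim follows by letting $K\to\infty$.

A unital self-adjoint map into $\IB(\cH)$ with completely bounded norm $1+\eta$ is within $2\eta$ of a unital completely positive map \cite[Appendix B]{BO08}. Apply this to $\Theta_j$, extend to $\Cred(\Gamma)$ by Arveson's theorem, and take a Stinespring dilation. We obtain $\lambda'$ and an isometry $w\colon\cL(\Lambda)\to\cL'$ with $\norm{w^*\lambda'(s)w-\Theta_j(\lambda(s))}\leq2\eta$ for $s\in S$. If $x\in\cL(\Lambda_j)$ is a unit vector, then $y\coloneqq\rho^{\otimes j}(s)x$ lies in $\cL(\Lambda)$, and
\[\norm{\lambda'(s)wx-wy}^2=2-2\operatorname{Re}\inpro{w^*\lambda'(s)wx,y}\leq4\eta.\]
For large $j$ this is at most $\delta^2$. Extend $w$ by zero.
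\end{proof}

\subsection{Construction of the chain}

\begin{proof}[Proof of Theorem~\ref{B}]
The algebras $\Cred(\Gamma)$ and $C_0(Z)\rtimes_{\mathrm r}\Gamma$ are reduced \'etale groupoid algebras, so it suffices to prove the statement on Fell bundles.
Let $\sigma\colon A\to\sigma(A)$ be the unitization of the quotient map $\Cstar(\cB)\to\Cred(\cB)$. The fibers $\cB_s$ are separable, so $A$ is generated by its unit and a countable self-adjoint set $\cG$ of contractions, each lying in one fiber. Let $\pi$ be a faithful unital representation of $A$ on a separable space $\cH$.

For a unitary representation $u$ of $\Gamma$, denote by $\pi\otimes u$ the unital representation of $A$ which sends $a\in\cB_s$ to $\pi(a)\otimes u(s)$. By Fell's absorption principle \cite[Chapter 18]{Exe17}, the map $\pi\otimes\lambda\colon A\to\IB(\cH)\otimes\Cred(\Gamma)$ factors through $\sigma$. Hence so does $\pi\otimes\lambda'$ for every representation $\lambda'$ of $\Cred(\Gamma)$.

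Let $F,\delta,E$ be as in Proposition~\ref{chain}, and take $S$ as above containing the degrees of the elements of $F$. Choose $m$ such that Lemma~\ref{tempered} holds for $j=m-1$, with data $\lambda',w$. Define
\[\pi_j\coloneqq\pi\otimes\rho^{\otimes j}\quad(j<m),\qquad\pi_m\coloneqq\pi\otimes\lambda'.\]
Put $w_j\xi\coloneqq\xi\otimes v$ for $j<m-1$, and $w_{m-1}\coloneqq1\otimes w$.
Let $(E_r)$ be the filtration generated from $E$ by $\pi(F)$, and let $e_0$ be its cut-off of length $h$. For $0<j<m$, let $e_j$ be the cut-off of length $h$ of the filtration
\[E_{hj+r}\otimes\cL\bigl(S^r\cdot(\Lambda_{j-1}\times\{1\})\bigr),\qquad r=0,1,2,\dots.\]
The set $\pi_j(F)$ maps each of these spaces into the next, so \eqref{cut} applies. Finally, put $e_m=1$.

For $j<m$ we have $\cK_j\subset E_{h(j+1)}\otimes\cL(\Lambda_j)$. Thus $w_j$ maps $\cK_j$ isometrically to vectors fixed by $e_{j+1}$. The intertwining condition follows from $\norm{\rho(s)v-v}\leq\delta$ for $j<m-1$, and from Lemma~\ref{tempered} for $j=m-1$. We have constructed a finite $(F,\delta)$-chain, and Proposition~\ref{chain} shows that $A$ is embeddable.
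\end{proof}

\section{Proof of Theorem C}
Here the chain is infinite and repeats one step, which multiplies the multiplicity by a large number. To keep the block structure sparse, we split this multiplicity gradually along a long filtration.

An orthogonal decomposition of $\ell_2Y$ is a \emph{block decomposition} if it comes from a partition of $Y$ into sets of bounded size. An operator has \emph{block width} at most $d$ if each row and column of its block matrix has at most $d$ nonzero entries.

\begin{lem}\label{tree}
Let $b_1,b_2$ be self-adjoint contractions in a unital exact algebra $D\subset\IB(\cH)$, where $\cH$ is separable. Let $E_0\subset E_1\subset\cdots$ have dense union, with $b_iE_r\subset E_{r+1}$ and $\dim E_r\leq4^r$. Let $\delta>0$ and $k_0\in\IN$.

Then there are a subspace $E=E_r$ with $r\geq k_0$, an orthonormal basis of $E$, a countable set $\Omega$ with a base point $o$, and a projection $P$ on $\cH\otimes\ell_2\Omega$, supported on $E\otimes\ell_2\Omega$, such that:
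\begin{itemize}
\item $P$ fixes $E_{k_0}\otimes\delta_o$, and $\norm{[P,b_i\otimes1]}\leq8\delta$;
\item for some block decomposition of $E\otimes\ell_2\Omega$, the operator $P$ and the compressions of $b_1\otimes1$, $b_2\otimes1$ to $E\otimes\ell_2\Omega$ have block width at most $18$.
\end{itemize}
\end{lem}

\begin{proof}
By Kirchberg's theorem \cite[Section 3.9]{BO08}, the inclusion $D\subset\IB(\cH)$ is a point-norm limit of compositions of unital completely positive maps $D\to\IM_l\to\IB(\cH)$.
By the Hahn--Banach argument in Proposition~\ref{correct}, the first map is a limit of finite sums of maps $x^*(\cdot)x$ with $x\colon\IC^l\to\cH$. We may take the ranges of these $x$ in one $E_k$ with $k\geq k_0$, and normalize the sum to be unital. The composition then factors through the compression to $E_k$. By Stinespring's theorem for $\IB(E_k)$, it has the form $w^*(\,\cdot\otimes1)w$ for an isometry
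\[w\colon\cH\to E_k\otimes\ell_2\subset\cH\otimes\ell_2.\]
If the approximation is good enough on $b_i$ and $b_i^2$, then $\norm{(b_i\otimes1)w-wb_i}\leq\delta$.

Take an integer $h\geq4\delta^{-2}$, and put $s\coloneqq2k+h$ and $E\coloneqq E_{k+s+h}$. Let $e$ be the cut-off of length $h$ of $(E_{k+s+r})_{r\geq0}$, and let $g\coloneqq(e-e^2)^{1/2}$. Since $\dim E_k\cdot\dim E\leq16^s$, there is a subspace $Q\subset\ell_2$ of dimension $16^s$ with $wE\subset E_k\otimes Q$. We compose $w$ with the projection onto $\cH\otimes Q$, which does not change it on $E$. Then
\[\cH_j\coloneqq\cH\otimes Q^{\otimes j},\qquad\pi_j(b)\coloneqq b\otimes1,\qquad e_j\coloneqq e\otimes1,\qquad w_j\coloneqq w\otimes1\]
form an infinite $(\{b_1,b_2\},\delta)$-chain. Identify $Q$ with $\ell_2I$, where $I\coloneqq[16]^s$. Then $\bigoplus_j\cH_j=\cH\otimes\ell_2\Omega$, where $\Omega$ is the set of finite words over $I$ and $o$ is the empty word. The projection $P$ of Lemma~\ref{glue} is supported on $E\otimes\ell_2\Omega$ and has the first property.

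Decompose $E$ into
\[G_0\coloneqq E_k,\qquad G_t\coloneqq E_{k+t}\ominus E_{k+t-1}\ \ (0<t<s),\qquad G_s\coloneqq E\ominus E_{k+s-1},\]
and choose a basis compatible with this decomposition. The blocks are $E\otimes\delta_o$ and
\[B(u,\omega)\coloneqq G_t\otimes\Span\{\delta_{c\omega}:c\in I\text{ begins with }u\},\]
where $\omega\in\Omega$, $0\leq t\leq s$ and $u\in[16]^t$. They have dimension at most $16^s\dim E$.

The compression of $b_i$ is tridiagonal with respect to the $G_t$. So the compression of $b_i\otimes1$ preserves $E\otimes\delta_o$, and it connects $B(u,\omega)$ only to those $B(u',\omega)$ for which $u'$ is $u$, the parent of $u$, or one of its $16$ children.

Now consider the entries of $P$. The operator $e\otimes1$ preserves every block. The operators $w_je_jw_j^*$ act within the blocks $B(\emptyset,\omega)$. Since $g$ is supported on $G_s$, the operators $w_jg_j$ map $G_s\otimes\delta_\omega$ into $B(\emptyset,\omega)$ and vanish on the complement of these spaces. The space $G_s\otimes\delta_\omega$ equals $B(c,\omega')$ if $\omega=c\omega'$, and lies in $E\otimes\delta_o$ if $\omega=o$. Hence $P$ has block width at most $3$.
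\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The hypothesis passes to $A\otimes\IK$, using $\theta_n\otimes\id$ and $D_n\otimes\IK$. It also passes to the unitization, using the unital extensions of $\theta_n\oplus0$. In both cases norms are asymptotically preserved, because every subsequence induces an injective $*$-homomorphism modulo null sequences. Separable stable $\Cstar$-algebras are singly generated \cite{OZ76}. So we may assume that $A$ is generated by $1$ and two self-adjoint contractions $a_1,a_2$, that $\theta_n$ is unital, and that $1\in D_n$. Choose self-adjoint contractions $b_{n,i}\in D_n$ with $\norm{\theta_n(a_i)-b_{n,i}}\to0$.

Fix $n$. Put $E_0\coloneqq\IC\delta_1$ and $E_{r+1}\coloneqq E_r+b_{n,1}E_r+b_{n,2}E_r+\IC\delta_{r+2}$, so that $\dim E_r\leq4^r$. Choose $k_0$ so that compression to $E_{k_0}$ decreases $\norm{\theta_n(a)}$ by at most $1/n$, for the first $n$ terms $a$ of a fixed dense sequence in $A$. Apply Lemma~\ref{tree} with $\delta=1/n$, call the projection $P_n$, and define on $E\otimes\ell_2\Omega$
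\[\vp_n(a)\coloneqq P_n(\theta_n(a)\otimes1)P_n.\]
We have $\norm{[P_n,\theta_n(a)\otimes1]}\to0$ for $a=a_1,a_2$. This extends to all $a\in A$, since $(\theta_n)$ is asymptotically multiplicative. Together with the choice of $k_0$, it shows that $(\vp_n)$ is an approximate embedding. Since $P_n$ has finite width and $E$ is finite-dimensional, $\vp_n$ is $\sigma$-elementary for $\sigma=0$.

Let $\Xi$ be the set of blocks, and choose $\nu$ such that every block has dimension at most $2^\nu$. Map the basis of each block $\beta\in\Xi$ injectively into $[2^\nu]\times\{\beta\}$, and compose with $V_\nu\otimes1_{\ell_2\Xi}$. This gives an isometry $U_n$ of finite width. Given $\ve$, let $d$ be the width provided by Proposition~\ref{encode}(2). If $T$ is a contraction of block width at most $18$, then each block entry $V_\nu T_{\beta,\beta'}V_\nu^*$ of $U_nTU_n^*$ is $\ve$-$d$-width. By the Schur test, $U_nTU_n^*$ is $18\ve$-$18d$-width.

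It follows that $(U_n\vp_n(a)U_n^*)_n$ is uniform for $a=1,a_1,a_2$. The set of $a$ with this property is a $\Cstar$-subalgebra, because $(\vp_n)$ is asymptotically multiplicative and null sequences are uniform. So it is all of $A$, and Proposition~\ref{correct} shows that $A$ is embeddable.

If $A$ lies in a product of exact algebras, then countably many coordinates suffice to determine its norm. We take for $\theta_n$ the projection onto the first $n$ of them, followed by a faithful representation of its image on $\ell_2$.

Finally, suppose that $A$ has the local lifting property and lies in an ultraproduct of exact algebras. After unitizing, we may assume that the inclusion is unital. Let $S_n\subset A$ be a finite-dimensional operator system containing the first $n$ terms of a dense sequence and their pairwise products. Lift $S_n$ to the product by a unital completely positive map, and choose a coordinate at which the lift is multiplicative and isometric up to $1/n$ on these terms. The image of $S_n$ in this coordinate generates a separable exact algebra $D_n$, which we represent faithfully on $\ell_2$. An Arveson extension $\theta_n\colon A\to\IB(\ell_2)$ of $S_n\to D_n$ then satisfies the hypothesis.
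\end{proof}

\end{document}
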